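\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{conjA}[theoA]{Conjecture}
\newtheorem{corA}[theoA]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
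\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vt}{\vartheta}

\title{\bf An elementary proof of the reduction theorem\\ for the inductive McKay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rossi proved that the inductive McKay condition passes from quasi-simple groups to all finite groups. We give a short proof that uses only textbook results. The condition is encoded in a single module, and a count of Jordan blocks replaces the theory of endo-permutation modules.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and write $\Irr_{p'}(G)$ for the set of irreducible characters of a finite group $G$ of degree prime to $p$. The McKay Conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, is the equality
$$|\Irr_{p'}(G)|=|\Irr_{p'}(\Nor_G(P))|,\qquad P\in\Syl_p(G).$$
Isaacs, Malle and Navarro \cite{IMN} deduced it from a stronger property of quasi-simple groups, the inductive McKay condition. In \cite{Ros} Rossi considers this property for arbitrary groups. We keep the word conjecture, since we never use that the statement is now known. The relation $\geq_c$ is recalled in Section \ref{sec:prelim}.

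\begin{conjA}\label{conj}
Let $G$ be a finite group and $P\in\Syl_p(G)$. For each finite group $A$ with $G\unlhd A$, one can find an $\Nor_A(P)$-stable subgroup $M$ of $G$ containing $\Nor_G(P)$, proper unless $P\unlhd G$, and an $\Nor_A(P)$-equivariant bijection $\Omega:\Irr_{p'}(G)\to\Irr_{p'}(M)$ with
$$(A_\chi,G,\chi)\geq_c(M\Nor_A(P)_\chi,M,\Omega(\chi))\qquad\text{for all }\chi\in\Irr_{p'}(G).$$
\end{conjA}

Our purpose is to give a simpler proof of his reduction theorem \cite[Theorem B]{Ros}. A group is \emph{involved} in $G$ if it is isomorphic to a quotient of a subgroup of $G$.

\begin{theoA}[Rossi]\label{thm:main}
Let $G$ be a finite group. Assume that, whenever $S$ is a non-abelian simple group of order divisible by $p$ involved in $G$, the universal covering group of $S$ satisfies Conjecture \ref{conj}. Then so does $G$, and one can take $M=\Nor_G(P)$.
\end{theoA}

The verification of the hypothesis was completed in \cite{CS}, where Theorem \ref{thm:main} is the step that leads to Conjecture \ref{conj} for all finite groups. For $p$-solvable groups the hypothesis is empty, so this note contains an entire proof of the following.

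\begin{corA}
Every $p$-solvable group satisfies Conjecture \ref{conj}.
\end{corA}

The proof in \cite{Ros} has two substantial inputs. The first is a calculus for $\geq_c$, developed in \cite{NS}, \cite{Spa} and \cite{Ros}. It comprises the butterfly theorem and rules for irreducible induction, quotients, multiplication of characters, and direct, wreath and central products. The second is \cite[Corollary 5.14]{NS}, on characters above the Dade--Glauberman--Nagao correspondence. This rests on work of Ladisch \cite{Lad} and on the theory of endo-permutation modules (see \cite{Dad}, \cite{Pui} and \cite{Tur}). Chen's recent reduction for a refinement with blocks and Galois automorphisms \cite{ChA,ChB} uses tools of both kinds. Maltempo and Vallejo \cite{MV} avoid the second input, but they treat only equivariance, for $p$-solvable groups under a coprime action.

We need neither input. First, we show that Conjecture \ref{conj} amounts to the existence of one module for a subgroup of $G\rtimes\Aut(G)$. The group $A$, the factor sets and the central scalars then disappear from the argument, and equivariance is automatic. The required modules are made by inducing and tensoring. Second, we arrange the induction so that the Glauberman correspondence is needed only for an elementary abelian $p$-group acting on a $p'$-group. We prove what is required in that case by counting the Jordan blocks of a generic nilpotent matrix (Lemma \ref{lem:jordan} and Theorem \ref{thm:glauberman}).

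Several ideas are borrowed. The induction on $|G:\Zen(G)|$ through central extensions is that of \cite{IMN}, \cite{NS} and \cite{Ros}. Marcus and Minu\c{t}\u{a} \cite{MM} showed that suitable graded Morita equivalences imply $\geq_c$, and our modules are a semisimple version of theirs. The constructions in Propositions \ref{prop:up} and \ref{prop:perfect} go back to Marcus \cite{Mar}. Theorem \ref{thm:glauberman} is a form of a special case of Dade's theorem \cite{Dad}, and the easy case $q=p$ of its proof is the coprime multiplicity argument found in \cite{Lad}. Generic Jordan types are studied in \cite{FPS} and the associated graded modules in \cite{BP}. Lemma \ref{lem:jordan} is a relative of the description of endotrivial modules in \cite[Section 5]{CFP}. For an automorphism of prime order, Tate cohomology is known to realise the Glauberman correspondence (see \cite{Cot}). To our knowledge, the use of generic Jordan types and Hilbert polynomials to obtain Dade's theorem is new.

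Section \ref{sec:prelim} introduces the modules. Section \ref{sec:inductive} compares them with Conjecture \ref{conj} and treats products of quasi-simple groups. Section \ref{sec:glauberman} treats $p'$-groups, and Theorem \ref{thm:main} is proved in Section \ref{sec:reduction}.

\section{Preliminaries on character triples and bimodules}\label{sec:prelim}

Groups are finite, automorphisms act on the left, and subscripts on groups denote stabilisers. Unless stated otherwise, modules are finite-dimensional over $\CC$, and $P\in\Syl_p(G)$. We write $V_\chi$ for a module affording $\chi$, and $\Hom$ for the space of all linear maps.

Let $G\unlhd A$ and let $\chi\in\Irr(G)$ be $A$-invariant. A projective representation $\cP$ of $A$ is \emph{associated} with $\chi$ if $\cP_G$ affords $\chi$ and the factor set of $\cP$ is trivial whenever one of its arguments lies in $G$. Such a $\cP$ exists \cite[Theorem 11.2]{Isa}, and it satisfies $\cP(a)\cP(g)\cP(a)^{-1}=\cP(aga^{-1})$ for $a\in A$ and $g\in G$. Given a second character triple with $B\leq A$, the relation $(A,G,\chi)\geq_c(B,H,\chi')$ means the following \cite[Definition 10.14]{Nav}. We have $A=GB$, $H=G\cap B$ and $\Cen_A(G)\leq B$. Moreover, there are projective representations of $A$ and $B$, associated with $\chi$ and $\chi'$, whose factor sets agree on $B\times B$ and which send each element of $\Cen_A(G)$ to the same scalar.

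Denote by $c_h$ the automorphism $g\mapsto hgh^{-1}$, and by $c(H)$ the group of all $c_h$ with $h\in H$. The map
$$\iota:G\times G\to G\rtimes\Aut(G),\qquad (g,h)\mapsto gh^{-1}c_h,$$
is a homomorphism that commutes with the action of $\Aut(G)$. Suppose that $L\leq K\leq G$, and that $\Gamma\leq\Aut(G)$ contains $c(L)$ and stabilises $K$ and $L$. Through $\iota$, any $K\rtimes\Gamma$-module $W$ is a $K\times L$-module. We view it as a $(K,L)$-bimodule by setting $gwl^{-1}=\iota(g,l)w$. Thus
\begin{equation}\label{eq:inner}
c_l(w)=lwl^{-1}\qquad\text{and}\qquad\gamma(gwl)=\gamma(g)\gamma(w)\gamma(l)
\end{equation}
for $g\in K$, $l\in L$, $\gamma\in\Gamma$ and $w\in W$. The first equation determines the right action. It also gives $zw=wz$ for $z\in L\cap\Zen(G)$.

We say that a $(K,L)$-bimodule $W$ \emph{matches} $\cS\subseteq\Irr(K)$ with $\cS'\subseteq\Irr(L)$ if
$$W\cong\bigoplus_{\vt\in\cS}\Hom(V_{\vt'},V_\vt)$$
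for a bijection $\vt\mapsto\vt'$ from $\cS$ to $\cS'$. In other words, $W$ affords the character $\sum_{\vt\in\cS}\vt\times\overline{\vt'}$ of $K\times L$. In this case $W\otimes_{\CC L}V_{\vt'}\cong V_\vt$.

\begin{lem}\label{lem:match}
Let $K$, $L$ and $\Gamma$ be as above.
\begin{enumerate}
\item A $(K,L)$-bimodule $W$ matches some pair of sets if and only if every element of $\End_{\CC K}(W)$ is right multiplication by an element of $\CC L$.
\item If a $K\rtimes\Gamma$-module matches $\cS$ with $\cS'$, then these sets are $\Gamma$-stable and the bijection is $\Gamma$-equivariant. Each $\Gamma$-stable subset of $\cS$ is matched with its image by a submodule.
\item Let $\vt\mapsto\vt'$ be a $\Gamma$-equivariant bijection between $\Gamma$-stable sets $\cS$ and $\cS'$. If each $\vt\times\overline{\vt'}$ is afforded by a $K\rtimes\Gamma_\vt$-module, then some $K\rtimes\Gamma$-module matches $\cS$ with $\cS'$.
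\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $W=\bigoplus_\vt V_\vt\otimes M_\vt$ with right $\CC L$-modules $M_\vt$. By Wedderburn's theorem, both conditions say that the non-zero $M_\vt$ are simple and pairwise non-isomorphic. Part (ii) holds because $\gamma\in\Gamma$ carries the isotypic component of $\vt\times\overline{\vt'}$ to that of its $\gamma$-conjugate, by \eqref{eq:inner}. For (iii), take one $\vt$ from each $\Gamma$-orbit, induce the given modules to $K\rtimes\Gamma$, and add them.
\end{proof}

Call $H\leq G$ \emph{admissible} (with respect to $P$) if it contains $\Nor_G(P)$ and is $\Aut(G)_P$-stable. The Frattini argument then gives $\Nor_G(H)=H$ and $\Aut(G)_H=c(H)\Aut(G)_P$.

\begin{defin}
Let $H\leq G$ be admissible. A \emph{McKay module} for $(G,H)$ is a $G\rtimes\Aut(G)_H$-module that matches $\Irr_{p'}(G)$ with $\Irr_{p'}(H)$. We write $G\succeq H$ if there is one.
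\end{defin}

For example, $G\rtimes\Aut(G)$ acts on $\CC G$ by left multiplications and automorphisms. The resulting bimodule is the regular one, so $G\succeq G$ by Lemma \ref{lem:match} (ii).

\begin{lem}\label{lem:trans}
If $G\succeq H$ and $H\succeq\Nor_G(P)$, then $G\succeq\Nor_G(P)$.
\end{lem}

\begin{proof}
Let $W$ and $W'$ be the two McKay modules. The stabiliser of $\Nor_G(P)$ in $\Aut(G)$ is $\Aut(G)_P$. It acts on $W$ and, by restriction to $H$, on $W'$. By \eqref{eq:inner}, the diagonal action makes $W\otimes_{\CC H}W'$ a $G\rtimes\Aut(G)_P$-module, and for $h\in\Nor_G(P)$ we have
$$c_h(w\otimes w')=hwh^{-1}\otimes hw'h^{-1}=hw\otimes w'h^{-1}.$$
So its bimodule structure is the usual one, which realises the composite of the two bijections.
\end{proof}

For $K\unlhd G$, let $\Irr_{p',P}(K)$ be the set of $P$-invariant characters in $\Irr_{p'}(K)$. The next fact is standard.

\begin{lem}\label{lem:below}
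Every $\chi\in\Irr_{p'}(G)$ lies over a member of $\Irr_{p',P}(K)$. Members of $\Irr_{p',P}(K)$ that are $G$-conjugate are $\Nor_G(P)$-conjugate.
\end{lem}

\begin{proof}
The number of distinct irreducible constituents of $\chi_K$ divides $\chi(1)$, and so does their degree. This gives the first claim. If $P$ fixes $\vt$ and ${}^g\vt$, then $P$ and $g^{-1}Pg$ are conjugate in $G_\vt$ by Sylow's theorem. This gives the second.
\end{proof}

We can now pass from a characteristic subgroup to the whole group.

\begin{prop}\label{prop:up}
Let $K$ be characteristic in $G$ with $G=K\Nor_G(P)$, and let $\Nor_K(P)\leq L<K$. Let $\Delta\leq\Aut(K)_L$ contain the automorphisms of $K$ induced by $L$ and by $\Aut(G)_P$. Suppose that a $K\rtimes\Delta$-module $W$ matches $\cS$ with $\Irr_{p'}(L)$, where
$$\Irr_{p',P}(K)\subseteq\cS\subseteq\Irr_{p'}(K).$$
Then $H:=L\Nor_G(P)$ is a proper admissible subgroup of $G$, and $G\succeq H$.
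\end{prop}

\begin{proof}
As $L$ is $\Aut(G)_P$-stable, $H$ is an admissible subgroup. We have $G=KH$ and $K\cap H=L$, so $H<G$. The group $\Gamma:=\Aut(G)_H=c(L)\Aut(G)_P$ maps into $\Delta$, so $W$ is a $K\rtimes\Gamma$-module. Induce it to a $G\rtimes\Gamma$-module $\widehat W$. For $h\in H$ we have $c_h(W)=W$, that is, $hW=Wh$. Letting $h$ run over a transversal of $L$ in $H$, we obtain
\begin{equation}\label{eq:twosides}
\CC G\otimes_{\CC K}W=\widehat W=\bigoplus_h Wh=W\otimes_{\CC L}\CC H.
\end{equation}
Let $f\in\End_{\CC G}(\widehat W)$. For $w\in W$ write $f(w)=\sum_hf_h(w)h$, with $f_h\in\End_{\CC K}(W)$. By Lemma \ref{lem:match} (i), $f_h$ is right multiplication by some $a_h\in\CC L$. Since $W$ generates the $G$-module $\widehat W$, the map $f$ is right multiplication by $\sum_ha_hh$. Hence $\widehat W$ matches two sets of characters. By \eqref{eq:twosides} these are $\Irr(G\mid\cS)$ and $\Irr(H\mid\Irr_{p'}(L))$. By Lemma \ref{lem:below} they contain $\Irr_{p'}(G)$ and $\Irr_{p'}(H)$.

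If $\chi$ corresponds to $\chi'$, then $V_\chi\cong\widehat W\otimes_{\CC H}V_{\chi'}\cong W\otimes_{\CC L}V_{\chi'}$ as $K$-modules. Therefore $\chi_K$ and $\chi'_L$ have the same number $m$ of irreducible constituents, counted with multiplicity. By Clifford's theorem $\chi(1)_p=m_p=\chi'(1)_p$. Now apply Lemma \ref{lem:match} (ii) to the subset $\Irr_{p'}(G)$.
\end{proof}

\section{The inductive condition}\label{sec:inductive}

The following proposition is the only place where we work with $\geq_c$.

\begin{prop}\label{prop:translate}
For an admissible subgroup $H\leq G$, the following are equivalent.
\begin{enumerate}
\item $G\succeq H$.
\item For every $A$ with $G\unlhd A$, there is a bijection $\Omega$ as in Conjecture \ref{conj} with $M=H$.
\item There is such a bijection for $A=G\rtimes\Aut(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Gamma:=\Aut(G)_H$. Given $A$, put $B:=\Nor_A(H)$. By the Frattini argument $B=H\Nor_A(P)$, $A=GB$ and $G\cap B=H$. Conjugation on $G$ gives a homomorphism $B\to\Gamma$, $b\mapsto c_b$, with kernel $\Cen_A(G)$. In particular, $A_\chi$ and $B_\chi=H\Nor_A(P)_\chi$ satisfy the group-theoretic requirements of $\geq_c$. Both non-trivial implications come from the formula
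\begin{equation}\label{eq:translate}
c_b(w)=\cP(b)\,w\,\cP'(b)^{-1},\qquad b\in B_\chi,\quad w\in\Hom(V_{\chi'},V_\chi).
\end{equation}

Assume (i). A McKay module gives a $B$-equivariant bijection $\Omega:\chi\mapsto\chi'$, and $\Gamma_\chi$ acts on its component $\Hom(V_{\chi'},V_\chi)$. Choose a projective representation $\cP$ of $A_\chi$ on $V_\chi$ associated with $\chi$. For $b\in B_\chi$, the map $w\mapsto\cP(b)^{-1}c_b(w)$ commutes with $G$. By Schur's lemma there is a unique $\cP'(b)\in{\rm GL}(V_{\chi'})$ satisfying \eqref{eq:translate}. Since $b\mapsto c_b$ is a homomorphism, $\cP'$ is a projective representation with the same factor set as $\cP_{B_\chi}$. By \eqref{eq:inner} its restriction to $H$ affords $\chi'$, so it is associated with $\chi'$. If $b\in\Cen_A(G)$, then $c_b=1$, so $\cP(b)$ and $\cP'(b)$ are the same scalar. This proves (ii), of which (iii) is a special case.

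Assume (iii), so that $B\to\Gamma$ is surjective. Let $\chi':=\Omega(\chi)$, and let $\cP$ and $\cP'$ give the relation $\geq_c$. Their factor sets agree, so the right side of \eqref{eq:translate} defines a linear action of $B_\chi$. Their scalars agree, so this action factors through $B_\chi/\Cen_A(G)=\Gamma_\chi$. Together with left multiplication by $G$, it makes $\Hom(V_{\chi'},V_\chi)$ a $G\rtimes\Gamma_\chi$-module. Taking $b\in H$ in \eqref{eq:translate} shows that this module affords $\chi\times\overline{\chi'}$. Lemma \ref{lem:match} (iii) yields (i).
\end{proof}

\begin{prop}\label{prop:perfect}
Let $S$ be a non-abelian simple group of order divisible by $p$, and assume Conjecture \ref{conj} for its universal covering group $X$. Let $K$ be a perfect group with $K/\Zen(K)\cong S^n$, where $n\geq1$. Then $K\succeq L$ for some $L<K$ that is admissible with respect to a prescribed Sylow $p$-subgroup of $K$.
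\end{prop}

\begin{proof}
We use the standard properties of universal covering groups (see \cite[Appendix B]{Nav}). We may write $K=X^n/Y$ with $Y\leq\Zen(X^n)$, and automorphisms of $K$ lift uniquely to $X^n$, so that $\Aut(K)=\Aut(X^n)_Y$. Also $\Aut(X^n)=\Aut(X)\wr\mathfrak S_n$, because automorphisms permute the components.

Let $P_1\in\Syl_p(X)$. It is not normal in $X$, so Conjecture \ref{conj} for $X\unlhd X\rtimes\Aut(X)$ and Proposition \ref{prop:translate} give an admissible $M<X$ and a McKay module $W$ for $(X,M)$. The subgroup $M^n$ of $X^n$ is admissible with respect to $P_1^n$. With its natural action of
$$(X\rtimes\Aut(X)_M)\wr\mathfrak S_n=X^n\rtimes\Aut(X^n)_{M^n},$$
the tensor power $W^{\otimes n}$ is a McKay module for $(X^n,M^n)$.

Since $Y$ is central, it lies in $M^n$, and $P_1^n$ is characteristic in $P_1^nY$. Hence $L:=M^n/Y<K$ is admissible with respect to $P_1^nY/Y$. The left and right actions of $Y$ on $W^{\otimes n}$ coincide, so the $Y$-fixed points form a McKay module for $(K,L)$. Other Sylow subgroups are reached by conjugating in $K$.
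\end{proof}

\section{The Glauberman correspondence}\label{sec:glauberman}

In this section $k$ is an algebraic closure of $\mathbb F_p$ and $Q$ is an elementary abelian $p$-group. Let $k[t]$ be the polynomial ring in $r=|Q|$ variables $t_\sigma$, for $\sigma\in Q$, graded by total degree. Let $k(t)$ be its field of fractions.

The rank of a finitely generated graded $k[t]$-module $\mathcal M$ is $\rk\mathcal M:=\dim_{k(t)}(k(t)\otimes_{k[t]}\mathcal M)$. By Hilbert's theorem, $\dim_k\mathcal M_d$ is given for large $d$ by a polynomial of degree at most $r-1$, in which $d^{r-1}$ has coefficient $\rk\mathcal M/(r-1)!$. Taking differences $r-1$ times gives
\begin{equation}\label{eq:hilbert}
\rk\mathcal M=\sum_{i=0}^{r-1}(-1)^i\binom{r-1}{i}\dim_k\mathcal M_{d-i}\qquad\text{for large }d.
\end{equation}

For a finite-dimensional $kQ$-module $U$, consider the operator
$$x_U:=\sum_{\sigma\in Q}t_\sigma(\sigma-1)$$
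on $U[t]:=U\otimes_kk[t]$. It is homogeneous of degree one, and $x_U^p=\sum_\sigma t_\sigma^p(\sigma^p-1)=0$. We may therefore form the graded $k[t]$-module
$$\cH(U):=\ker x_U/\im x_U^{p-1}.$$
Its rank is the number of Jordan blocks of $x_U$ over $k(t)$ of size less than $p$.

\begin{lem}\label{lem:jordan}
Let $U$ be a $kQ$-module of dimension prime to $p$. Suppose that $\End_k(U)$, with the conjugation action, is isomorphic to a direct summand of $k\oplus kY$, where $Y$ is a finite $Q$-set without fixed points. Then $\cH(U)$ has rank one. In particular, no prime divides all the numbers $\dim_k\cH(U)_d$.
\end{lem}

\begin{proof}
For a $kQ$-module $V$, put $\delta(V):=p\rk(\ker x_V)-\dim_kV$. This is additive on direct sums, and it is non-negative because the Jordan blocks of $x_V$ have size at most $p$. Clearly $\delta(k)=p-1$. If $V=k[Q/Q_0]$ with $Q_0<Q$, pick $\sigma\in Q\setminus Q_0$. Then $\sigma-1$ is a specialisation of $x_V$ whose kernel has dimension $(\dim_k V)/p$. Specialising cannot increase the rank of a matrix, so $\delta(V)=0$. Consequently
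$$\delta(\End_k(U))\leq\delta(k\oplus kY)=p-1.$$

Now let $V:=\End_k(U)$. For a monomial $\mu=\prod_\sigma t_\sigma^{m_\sigma}$, put $\pi(\mu):=\prod_\sigma\sigma^{m_\sigma}\in Q$. The rule $\Phi(f\otimes\mu):=f\pi(\mu)\otimes\mu$ defines a degree-preserving $k$-linear bijection of $V[t]$. Since $Q$ is abelian,
$$\Phi\big(x_V(f\otimes\mu)\big)=\sum_\sigma(\sigma f\sigma^{-1}-f)\,\sigma\pi(\mu)\otimes t_\sigma\mu=x_U\,\Phi(f\otimes\mu)-\Phi(f\otimes\mu)\,x_U.$$
Thus $\Phi$ maps $\ker x_V$ onto the centraliser of $x_U$ in $\End_k(U)[t]$. By \eqref{eq:hilbert}, these two graded modules have the same rank.

Let $a_1,\dots,a_s\leq p$ be the sizes of the Jordan blocks of $x_U$ over $k(t)$. The centraliser of such a nilpotent matrix has dimension $\sum_{i,j}\min(a_i,a_j)$. Hence
$$p-1\geq\delta(V)=\sum_{i,j}\big(p\min(a_i,a_j)-a_ia_j\big)\geq\sum_ia_i(p-a_i),$$
as all terms of the double sum are non-negative. Each $a_i<p$ contributes at least $p-1$ to the last sum, so there is at most one such block. There is at least one because $p\nmid\dim_kU$. The final assertion follows from \eqref{eq:hilbert}.
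\end{proof}

We recall the Glauberman correspondence \cite[Theorem 2.9]{Nav}. Suppose that $Q$ acts on a $p'$-group $K$, put $L:=\Cen_K(Q)$, and let $\Irr_Q(K)$ be the set of $Q$-invariant irreducible characters. For $\vt\in\Irr_Q(K)$, exactly one irreducible constituent $\vt^*$ of $\vt_L$ has multiplicity prime to $p$, and $\vt\mapsto\vt^*$ is a bijection $\Irr_Q(K)\to\Irr(L)$.

\begin{theo}\label{thm:glauberman}
Let $K$ be a $p'$-group and let $Q\leq\Aut(K)$ be an elementary abelian $p$-group. Put $L:=\Cen_K(Q)$ and $\Delta:=\Nor_{\Aut(K)}(Q)$. Then some $K\rtimes\Delta$-module matches $\Irr_Q(K)$ with $\Irr(L)$.
\end{theo}

\begin{proof}
Note that $\Delta$ stabilises $L$, that $c(L)$ centralises $Q$, and that $\vt\mapsto\vt^*$ is $\Delta$-equivariant by its definition. Fix $\vt\in\Irr_Q(K)$. Put $T:=K\rtimes\Delta_\vt$ and $N:=\iota(K\times L)=K\rtimes c(L)$, a normal $p'$-subgroup of $T$. The character $\eta:=\vt\times\overline{\vt^*}$ occurs in the $T$-module $\CC K$ with multiplicity $m:=[\vt_L,\vt^*]$, which is prime to $p$. In particular $\eta$ may be regarded as an irreducible character of $N$, and it is $T$-invariant. By Lemma \ref{lem:match} (iii), we only have to extend $\eta$ to $T$.

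For this it suffices that, for each prime $q$, the character $\eta$ extends to the preimage $T_q$ of a Sylow $q$-subgroup of $T/N$ \cite[Corollary 11.31]{Isa}. The multiplicity of $\eta$ in an irreducible character of $T_q$ is zero or a power of $q$ \cite[Corollary 11.29]{Isa}. So we need only find a character of $T_q$, possibly reducible, in which $\eta$ has multiplicity prime to $q$. For $q=p$ the module $\CC K$ provides one.

Let $q\neq p$. Then $T_q$ is a $p'$-group. Brauer characters and ordinary characters of $p'$-groups coincide \cite[Theorem 15.13]{Isa}, so we may work over $k$. Let $e\in kK$ be the central idempotent of $\vt$, and let $D:=kKe$, a full matrix algebra. Each $\sigma\in Q$ acts on $D$ as conjugation by a unit $s_\sigma$. As the $p$-th power map of $k^\times$ is bijective, there is exactly one choice with $s_\sigma^p=e$. Uniqueness gives $\gamma(s_\sigma)=s_{\gamma\sigma\gamma^{-1}}$ for $\gamma\in\Delta_\vt$. Taking $\gamma\in Q$ shows that the $s_\sigma$ commute, and then uniqueness gives $s_\sigma s_\tau=s_{\sigma\tau}$. The $s_\sigma$ also commute with $kL$.

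Let $T$ act on $D[t]$ as follows: $K$ acts by left multiplication, and $\gamma\in\Delta_\vt$ acts as the ring automorphism that extends its action on $D$ and sends $t_\sigma$ to $t_{\gamma\sigma\gamma^{-1}}$. Since $c(L)$ fixes the variables, the right action of $L$ is right multiplication. The element $\sum_\sigma t_\sigma(s_\sigma^{-1}-e)$ is fixed by $\Delta_\vt$, so right multiplication by it commutes with $T$. This operator is $x_D$, if we make $D$ a $kQ$-module by $\sigma\cdot a:=as_\sigma^{-1}$. Hence every $\cH(D)_d$ is a $kT$-module.

Choose primitive idempotents $j\in kK$ and $i\in kL$ belonging to $\vt$ and $\vt^*$. The multiplicity of $\eta$ in a $(kK,kL)$-bimodule $W$ is $\dim_kjWi$. The projection $a\mapsto jai$ of $D[t]$ commutes with $x_D$. So the multiplicity of $\eta$ in $\cH(D)_d$ is $\dim_k\cH(U)_d$, where $U$ is the $kQ$-submodule $jDi$ of $D$, of dimension $m$.

It remains to check the hypothesis of Lemma \ref{lem:jordan}. Right multiplication identifies $iDi$ with $\End_k(U)$. Under this identification, conjugation by $\sigma$ becomes $a\mapsto s_\sigma as_\sigma^{-1}=\sigma(a)$. For this natural action of $Q$, the module $iDi=e(i\,kK\,i)$ is a direct summand of
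$$i\,kK\,i=ki\oplus i\,k[K\setminus L]\,i,$$
and hence of $k\oplus k[K\setminus L]$. As $Q$ has no fixed point on $K\setminus L$, the lemma applies. Thus $\eta$ has multiplicity prime to $q$ in some $\cH(D)_d$, as required.
\end{proof}

\section{The reduction}\label{sec:reduction}

One more construction is needed. It applies the inductive hypothesis to a quotient of $G$.

\begin{prop}\label{prop:quotient}
Let $K$ be characteristic in $G$. Suppose that $E\succeq F$ whenever $E$ is a finite central extension of a subgroup of $G/K$ and $F$ is the normaliser of a Sylow $p$-subgroup of $E$. Then $G\succeq K\Nor_G(P)$.
\end{prop}

\begin{proof}
The subgroup $H:=K\Nor_G(P)$ is admissible, and $\Gamma:=\Aut(G)_H=c(K)\Aut(G)_P$ stabilises $\Theta:=\Irr_{p',P}(K)$. Fix $\vt\in\Theta$. We first construct a $G_\vt\rtimes\Gamma_\vt$-module $W_\vt$ that matches $\Irr_{p'}(G_\vt\mid\vt)$ with $\Irr_{p'}(H_\vt\mid\vt)$.

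Let $e\in\CC K$ be the central idempotent of $\vt$ and put $D:=\CC Ke=\End_\CC(V_\vt)$. Then $\CC G_\vt e=D\otimes R$, where $R$ is the centraliser of $D$ in $\CC G_\vt e$. Automorphisms of $D$ are inner, so for $g\in G_\vt$ we can write $ge=s_gu_g$ with $s_g\in D^\times$ and $u_g\in R^\times$. The algebra $R$ is the direct sum of the $n:=|G_\vt:K|$ lines $\CC u_g=R\cap Dg$. Likewise $\CC H_\vt e=D\otimes R'$, where $R'$ is the sum of the lines with $g\in H_\vt$.

Let $E$ consist of those elements of these lines that have determinant one in the left regular representation of $R$. It is a central extension of $G_\vt/K$ by the group $Z$ of $n$-th roots of unity, and we may take $u_g\in E$. The preimage $F$ of $H_\vt/K=\Nor_{G_\vt/K}(PK/K)$ is the normaliser of a Sylow $p$-subgroup of $E$, since $Z$ is central. Modules for $R$ and $R'$ are the same as modules for $E$ and $F$ on which each $z\in Z$ acts as the scalar $z$. The group $\Gamma_\vt$ acts on $\CC G_\vt e$ by algebra automorphisms. It stabilises $D$, $R$, $E$ and $F$, and it centralises $Z$.

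Take a McKay module for $(E,F)$, and let $W_0$ be the subspace on which each $z\in Z$ acts as the scalar $z$. The group $\Gamma_\vt$ acts on $W_0$ through $\Aut(E)_F$. As $zw=wz$, the space $W_0$ is an $(R,R')$-bimodule of the form $\bigoplus_V\Hom(V',V)$, where $V\mapsto V'$ is a bijection between the simple modules of $p'$-dimension of $R$ and of $R'$. Put
$$W_\vt:=D\otimes W_0\cong\bigoplus_V\Hom(V_\vt\otimes V',V_\vt\otimes V).$$
This is a $(D\otimes R,D\otimes R')$-bimodule, and it matches $\Irr_{p'}(G_\vt\mid\vt)$ with $\Irr_{p'}(H_\vt\mid\vt)$. The diagonal action of $\Gamma_\vt$ makes it a $G_\vt\rtimes\Gamma_\vt$-module. For $h\in H_\vt$, the automorphism $c_h$ induces conjugation by $s_h$ on $D$ and by $u_h\in F$ on $E$. Therefore
$$c_h(a\otimes w)=s_has_h^{-1}\otimes u_hwu_h^{-1}=h(a\otimes w)h^{-1}.$$
So the right action of $H_\vt$ is the one prescribed by \eqref{eq:inner}, and $W_\vt$ is as wanted.

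Now take one $\vt$ from each $\Gamma$-orbit on $\Theta$, induce $W_\vt$ to $G\rtimes\Gamma$, and let $W$ be the sum of these modules. The double cosets of $\iota(G\times H)=G\rtimes c(H)$ and $G_\vt\rtimes\Gamma_\vt$ correspond to the $H$-orbits in the $\Gamma$-orbit of $\vt$. The preimage of $G_\vt\rtimes\Gamma_\vt$ in $G\times H$ is $G_\vt\times H_\vt$. By Mackey's formula, $W$ affords
$$\sum_\vt\ \sum_{\psi\in\Irr_{p'}(G_\vt\mid\vt)}\psi^G\times\overline{(\psi')^H}.$$
Here $\vt$ runs over representatives of the $H$-orbits on $\Theta$, and $\psi\mapsto\psi'$ is a bijection onto $\Irr_{p'}(H_\vt\mid\vt)$, given by a $\Gamma$-conjugate of one of the chosen modules. The indices $|G:G_\vt|$ and $|H:H_\vt|$ are prime to $p$. By Lemma \ref{lem:below} and the Clifford correspondence, the characters $\psi^G$ and $(\psi')^H$ run exactly once through $\Irr_{p'}(G)$ and $\Irr_{p'}(H)$. So $W$ is a McKay module for $(G,H)$.
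\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:translate} we must show that $G\succeq\Nor_G(P)$. Put $Z:=\Zen(G)$. We use induction on $|G:Z|$, and since $G\succeq G$ we may assume that $P$ is not normal in $G$. It is enough to find a proper admissible subgroup $H$ with $G\succeq H$. Indeed, $H$ contains $Z$ and inherits the hypothesis of the theorem, so $H\succeq\Nor_G(P)$ by induction, and Lemma \ref{lem:trans} applies.

Let $K_0$ be minimal among the characteristic subgroups of $G$ that properly contain $Z$. Then $K_0/Z$ is characteristically simple. A central extension $E$ of a subgroup of $G/K_0$ inherits the hypothesis of the theorem, and $|E:\Zen(E)|\leq|G:K_0|<|G:Z|$. By induction and Proposition \ref{prop:quotient} we get $G\succeq K_0\Nor_G(P)$. Hence we may assume that $G=K_0\Nor_G(P)$. In particular $K_0/Z$ is not a $p$-group, for otherwise $K_0\leq ZP\leq\Nor_G(P)$ and $P\unlhd G$. Two cases remain.

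Suppose that $K_0/Z$ is a $p'$-group. By the Schur--Zassenhaus theorem $K_0=KZ$, where $K:=\mathbf O_{p'}(K_0)$. So $G=K\Nor_G(P)$, and the image $\overline P$ of $P$ in $\Aut(K)$ is non-trivial because $P$ is not normal. Put $Q:=\{\sigma\in\Zen(\overline P):\sigma^p=1\}$ and $L:=\Cen_K(Q)$. Then $Q\neq1$, the automorphisms of $K$ induced by $\Aut(G)_P$ normalise $Q$, and $\Nor_K(P)=\Cen_K(P)\leq L<K$. Every $P$-invariant character of $K$ is $Q$-invariant. Proposition \ref{prop:up}, applied to the module of Theorem \ref{thm:glauberman}, gives the required $H$.

Otherwise $K_0/Z\cong S^n$ for a non-abelian simple group $S$ of order divisible by $p$. Then $K:=[K_0,K_0]$ is perfect, $K/\Zen(K)\cong S^n$ and $K_0=KZ$, so again $G=K\Nor_G(P)$. Proposition \ref{prop:perfect} gives a McKay module for $(K,L)$, where $L<K$ is admissible with respect to $P\cap K$. In particular $L$ is $\Aut(G)_P$-stable and contains $\Nor_K(P)$. Proposition \ref{prop:up}, with $\Delta=\Aut(K)_L$, gives the required $H$.
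\end{proof}

\end{document}
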